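\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\bar p}
\newcommand{\qq}{\bar q}
\newcommand{\IS}{\mathbf{IS}}
\newcommand{\VD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rlim}{Rlim}
\DeclareMathOperator{\cone}{cone}

\begin{document}

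\title[Self-dual intersection space complexes]{Self-dual intersection space complexes for non-trivial link bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agust\'in, Essig and Fern\'andez de Bobadilla proved existence, uniqueness and duality of intersection space complexes on pseudomanifolds with compatibly trivialized link bundles. We prove these statements, in arbitrary depth, under a weaker hypothesis that allows link bundles with infinite monodromy. We also construct cup products. On an algebraic variety the trivializations can be replaced by commuting self-maps of neighborhoods of the strata that split the weight filtration, and the complexes are then complexes of mixed Hodge modules. In particular, Baily--Borel compactifications of Shimura varieties carry canonical self-dual intersection space complexes of mixed Hodge modules. Examples show that trivial link bundles alone do not give existence, and that two assertions of the earlier theorem need correction.
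\end{abstract}
\maketitle

\section{Introduction}

Banagl's intersection spaces \cite{Ban10} restore Poincar\'e duality on a singular space by discarding the cohomology of the links in low degrees, whereas intersection cohomology \cite{GM} discards it in high degrees. Agust\'in and Fern\'andez de Bobadilla \cite{AF} gave axioms for the corresponding complexes of sheaves. These axioms guarantee neither existence nor uniqueness. Along each stratum a truncation triangle has to be split, and the chosen splitting affects whether the next triangle splits.

Duality is therefore known only under hypotheses on the link bundles. In depth one it holds for flat bundles with isometric structure group \cite{Ban16}, and for bundles with equivariant Moore approximations and vanishing duality obstructions \cite{BC}. Essig \cite{Ess} treated a class of flat bundles in depth two. Hodge structures for isolated singularities appear in \cite{BBM,Kl}. The closest earlier result, valid in every depth, is the main theorem of Agust\'in, Essig and Fern\'andez de Bobadilla \cite{AEF}. It says that a compatible system of trivializations of the link bundles singles out one intersection space complex for each perversity, and that Verdier duality exchanges these complexes. Its authors ask which structures could play this role when the link bundles are not trivial.

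We give an answer. We place the pseudomanifold $X$ in a diagram of stratified spaces and work with sheaves on the whole diagram. We call it a \emph{K\"unneth diagram} if the local systems that arise on its strata have no higher cohomology (Definition~\ref{def:kd}). This condition involves no perversity and no splitting. Compatible trivializations give such a diagram. Our main construction gives another one, from a \emph{pure system of dilations} on an algebraic variety (Definitions~\ref{def:system} and~\ref{def:pure}). A dilation is a self-map of a neighborhood of a stratum that fixes the stratum pointwise. The dilations kill the obstructions between different weights, and Hodge theory kills those within one weight.

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be an oriented stratified pseudomanifold of dimension $d$ with a K\"unneth diagram, and let $\pp,\qq$ be complementary perversities.
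\begin{enumerate}
\item There is a K\"unneth intersection space complex of perversity $\pp$, unique up to isomorphism. Let $\IS_{\pp}(X)$ be its underlying complex on $X$.
\item There is an isomorphism $\IS_{\pp}(X)\cong\VD\IS_{\qq}(X)[-d]$. Hence
\[H^r(X;\IS_{\pp}(X))\cong H^{d-r}_c(X;\IS_{\qq}(X))^\vee.\]
\item The complex of lower middle perversity $\bar m$ is self-dual if and only if $H^r(L;\IS_{\bar m}(X))=0$ for every link $L$ of even dimension $2r$. In that case the duality pairing can be chosen symmetric.
\item $\IS_{\pp}(X)$ has a distinguished associative and commutative product, without unit in general, extending the product on the regular part.
\item A compatible system of trivializations determines a K\"unneth diagram.
\item A pure system of dilations on a quasi-projective variety determines a K\"unneth diagram. For this diagram, statements \textup{(1)--(4)} hold in the derived category of mixed Hodge modules, with a Tate twist $(-d/2)$ on the duals.
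\end{enumerate}
\end{thm}

\begin{cor}\label{cor:BB}
Let $X$ be the Baily--Borel compactification of a Shimura variety of neat level, as in Section~\ref{sec:reminder}, stratified by its boundary components. For every perversity, $X$ has a canonical intersection space complex in $D^b\MHM(X)$. Its hypercohomology is a graded commutative non-unital algebra in mixed Hodge structures. Complementary perversities give dual complexes, and the complex of middle perversity is self-dual.
\end{cor}

For example, take principally polarized abelian varieties of dimension $g\ge2$ with full level $n\ge3$ structure. The compactified moduli space has depth $g$. The link of a largest boundary stratum is a Heisenberg nilmanifold, and the monodromy on its first cohomology is a subgroup of finite index in $\mathrm{Sp}_{2g-2}(\mathbb Z)$. So this link bundle is not trivial on any finite cover and has no compact structure group. The duality theorems quoted above do not apply to it.

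Statements (1), (2) and (5) recover the existence, uniqueness and duality of \cite{AEF}. Statement (4) answers, for our spaces, the question on cup products in \cite[Section 2.6]{AF}. The theorem of \cite{AEF} also asserts self-duality on Witt spaces, and a lift to mixed Hodge modules whenever the stratification is algebraic. Examples~\ref{ex:witt} and~\ref{ex:hodge} show that both assertions fail as stated, and (3) and (6) take their place. One might also hope that triviality of each link bundle suffices, with no further structure. Example~\ref{ex:euler} disproves this.

Two things are not done here. We do not realize the complexes of (6) by pairs of spaces, as \cite{AEF} does for trivializations. We also leave open whether every algebraic variety has \emph{some} algebraic stratification with a self-dual intersection space complex.

Several ideas are borrowed. The inductive construction by cones is that of \cite{AF}, and the plan of enriching the category to force uniqueness is that of \cite{AEF}. Splitting a complex by the eigenvalues of an endomorphism is Lieberman's trick. The dilations of a Baily--Borel compactification are the local Hecke operators of Looijenga \cite{Lo,LR}. Complexes glued from semisimple categories of local systems occur in weighted cohomology \cite{GHM} and in Saper's $\mathcal L$-modules \cite{Sap}.

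\section{Notation}\label{sec:notation}

Let $X=X_d\supset X_{d-c_1}\supset\dots\supset X_{d-c_k}$ be a stratified pseudomanifold, with $2\le c_1<\dots<c_k$. Let $S_0=U$ be the regular part and $S_m$ the stratum of codimension $c_m$, which may be disconnected. Put $U_m=S_0\cup\dots\cup S_m$. We use the inclusions
\[\theta_m:S_m\to X,\qquad i_m:U_{m-1}\to U_m,\qquad j_m:S_m\to U_m.\]
For a constructible complex $K$ defined on $U_{m-1}$ or on a larger open set, put $N_m(K)=j_m^*Ri_{m*}(K|_{U_{m-1}})$. Its stalks compute the hypercohomology of $K$ on the links of $S_m$. Complementary perversities satisfy $\pp(c)+\qq(c)=c-2$ and $\pp,\qq\ge0$.

Following \cite{AF}, a bounded constructible complex $K$ with $K|_U\cong\Q$ is an \emph{intersection space complex} of perversity $\pp$ if for all $m\ge1$
\begin{equation}\label{eq:ax}
\begin{aligned}
&\cH^r(K|_{S_m})=0&&\text{for }r\le\qq(c_m),\\
&\cH^r(K|_{S_m})\xrightarrow{\ \cong\ }\cH^r(N_m(K))&&\text{for }r>\qq(c_m).
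\end{aligned}
\end{equation}
The remaining axiom of \cite{AF}, that $K$ has cohomology only in degrees $0,\dots,d$, follows by induction on $m$ from the dimensions of the strata of the links.

We work in two settings. In the \emph{topological setting}, $\cA(Y)$ is the category of sheaves of $\Q$-vector spaces on $Y$. In the \emph{Hodge setting}, $X$ is an irreducible complex quasi-projective variety and the $S_m$ are smooth subvarieties. For quasi-projective $Y$, let $\cA_c(Y)\subset D^b\MHM(Y)$ be the abelian category of objects whose underlying complex is a sheaf in degree $0$. Pullbacks and tensor products are exact on it. We use two results.
\begin{itemize}
\item (Tubach \cite{Tu}.) The functor $D^b(\cA_c(Y))\to D^b\MHM(Y)$ is an equivalence, compatible with pullbacks and tensor products.
\item (Saito \cite[Section 4.5]{Sa}.) If $Y$ is smooth and $V\in\cA_c(Y)$ is a polarizable variation of Hodge structure of weight $0$, then
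\begin{equation}\label{eq:purity}
\Ext^q(\Q,V)=0\quad\text{for }q>0.
\end{equation}
\end{itemize}

A \emph{pro-variety} will be a cofiltered system $Y=(Y_\alpha)$ of quasi-projective varieties with \'etale transition maps. We let $\cA_c(Y)$ be the colimit of the $\cA_c(Y_\alpha)$. Its Ext groups are the colimits of the Ext groups, so \eqref{eq:purity} persists. Put $\cA(Y)=\operatorname{Ind}\cA_c(Y)$, a Grothendieck category. By \cite[Section 15.3]{KS}, $D^b(\cA_c(Y))$ is the full subcategory of $D^b(\cA(Y))$ of complexes with cohomology in $\cA_c(Y)$, and $\Ext^q(G,-)$ commutes with filtered colimits for $G\in\cA_c(Y)$. By adjunction and \'etale base change it follows that the derived direct images along inclusions of unions of strata agree with Saito's on $D^b(\cA_c)$, and commute with direct sums of sheaves.

In Section~\ref{sec:kunneth} we write $H^q(Y;F)=\Ext^q_{\cA(Y)}(\Q,F)$. In the Hodge setting this is absolute Hodge cohomology.

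\section{Systems of dilations}

This section and the next one are in the Hodge setting.

\subsection{Neighborhoods of the strata}
Let $Y$ be \'etale over $X$, and let $S_m(Y)$ be the preimage of $S_m$. A \emph{neighborhood} of $S_m(Y)$ is an \'etale map $Y'\to Y$ such that $Y'$ lies over $U_m$ and $S_m(Y')\to S_m(Y)$ is an isomorphism. The neighborhoods form a pro-variety $h_mY$ with a map to $Y$. The construction extends to pro-varieties \'etale over $X$.

Call $f:Y\to Z$ \emph{stratified} if $f^{-1}S_l(Z)=S_l(Y)$ for all $l$. It need not be a map over $X$. Pulling back neighborhoods along $f$ gives a map $h_mY\to h_mZ$.

For $I=\{n_1<\dots<n_r\}\subset\{1,\dots,k\}$ put
\[X_I=h_{n_1}\cdots h_{n_r}X,\qquad S_{m,I}=S_m(X_I),\qquad X_\emptyset=X.\]
These play the role of intersections of tubular neighborhoods. There are natural maps $X_J\to X_I$ for $I\subset J$. The stratum $S_{m,I}$ is empty if $I$ has an element smaller than $m$. Otherwise $S_{m,I\cup\{m\}}=S_{m,I}$ for $m\geq 1$.

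\subsection{Dilations}
A \emph{dilation along $S_m$} is a stratified map $\varphi:h_mX\to X$ that is the identity on $S_m$.

\begin{lemma}\label{lem:lift}
For every pro-variety $Y$ \'etale over $X$, a dilation along $S_m$ lifts uniquely to an endomorphism of $h_mY$ that is the identity on $S_m(Y)$.
\end{lemma}
\begin{proof}
Two maps to a variety \'etale over $X$ that agree over $X$ agree on an open and closed set. This gives uniqueness.

For existence we may assume that $Y$ is a variety. Represent $\varphi$ on a neighborhood $W\to X$ and form $(Y\times_XW)\times_{\varphi,X}Y$. It is \'etale over the first copy of $Y$, and its $m$-th stratum is the closed subset $S_m(Y)\times_{S_m}S_m(Y)$. The diagonal is open and closed in this stratum. Removing the rest of the stratum leaves a neighborhood of $S_m(Y)$, which maps to the second copy of $Y$. Doing the same for each neighborhood of $S_m(Y)$ in place of $Y$ gives the endomorphism.
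\end{proof}

In particular a dilation along $S_n$ is an endomorphism of $h_nX$. Applying the lemma and then the functors $h_m$ with $m<n$, it acts on every $X_I$ with $n\in I$. The maps $X_J\to X_I$ are equivariant, by uniqueness.

\begin{mydef}[System of dilations]\label{def:system}
Let $A$ be the multiplicative monoid generated by a finite non-empty set of primes. A \emph{system of dilations} consists, for each $m\ge1$, of an action $a\mapsto\varphi_m(a)$ of $A$ on $h_mX$ by dilations. We require that $\varphi_m(a)$ and $\varphi_n(b)$ commute on $X_{\{m,n\}}$ for $m<n$.
\end{mydef}

They then commute on every $X_I$ with $m,n\in I$. Indeed, it suffices to treat the case $m=\min I$. The two composites agree on $S_{m,I}$. They also agree over $X$, because $X_I\to X$ factors through $X_{\{m,n\}}$. So they are equal by the uniqueness argument above.

An \emph{equivariant variation} on $S_m$, $m\geq1$, is a finite direct sum $V\in\cA_c(S_m)$ of polarizable variations of Hodge structure, together with isomorphisms
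\[\varphi_n(a)^*V\to V\quad\text{on }S_{m,\{n\}}\qquad(n\ge m,\ a\in A).\]
These must be multiplicative in $a$ and commute with each other on each $S_{m,\{n,n'\}}$. For $n=m$ they are automorphisms of $V$. We call $V$ \emph{homogeneous} if $\varphi_m(a)$ acts as $a^w$ on the summand of weight $w$, for all $w$. If $V$ is an equivariant variation on $S_l$ and $l<m$, then pullback in cohomology gives structure maps on $\theta_m^*R^q\theta_{l*}V$. The same holds for constant sheaves on $S_0$.

\begin{mydef}[Pure system of dilations]\label{def:pure}
Let $\cL_0$ consist of the constant sheaves $\Q^r$ on $S_0$. A system of dilations is \emph{pure} if for $m\geq1$ there are classes $\cL_m$ of homogeneous equivariant variations on $S_m$ such that:
\begin{enumerate}
\item $\cL_m$ contains $\Q$ and is closed under finite sums, tensor products, duals, kernels and cokernels;
\item $\theta_m^*R^q\theta_{l*}V\in\cL_m$ for all $V\in\cL_l$, $l<m$ and $q\ge0$.
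\end{enumerate}
\end{mydef}

So purity asks that the eigenvalues of the dilations detect the weights on the iterated boundary cohomology of the constant sheaf.

\begin{ex}[Toric varieties]
Let $X$ be a quasi-projective toric variety with cocharacter lattice $\Lambda$, stratified by orbits. Choose a positive definite scalar product on $\Lambda_\Q$, and let $\pi_\sigma$ be the orthogonal projection onto the span of a cone $\sigma$. Choose $M$ with all $M\pi_\sigma$ integral, and let $A$ be generated by a prime $\equiv1\bmod M$. For $a\in A$, the endomorphism $1+(a^2-1)\pi_\sigma$ of $\Lambda$ defines a self-map of the affine chart of $\sigma$. It is a dilation along the orbit $O_\sigma$. For $\tau\subset\sigma$ the projections commute, so we have a system of dilations.

Let $\cL_m$ consist of the sheaves that are, on each orbit, sums of Tate twists $\Q(-r)$ on which every dilation acts by $a^{2r}$. Write $T_\sigma$ for the stabilizer of $O_\sigma$. The $q$-th direct image of $\Q_{O_\tau}$ is constant along $O_\sigma$, with stalk $H^q(T_\sigma/T_\tau)$. This is a sum of copies of $\Q(-q)$. The dilation of any cone containing $\sigma$ is the $a^2$-th power map on $T_\sigma$, so it acts on the stalk by $a^{2q}$. Hence the system is pure.
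\end{ex}

\section{Dilation structure for Baily--Borel compactifications}

\subsection{Reminder on Shimura varieties}\label{sec:reminder}
Our references are \cite{BB}, \cite[Chapters 4 and 6]{Pi} and \cite{BW}. Let $G$ be the group of a pure Shimura datum. As in \cite{BW}, we assume that its connected center is isogenous to the product of a $\Q$-split torus and a torus of compact type. This holds for adjoint groups and for $\mathrm{GSp}_{2g}$, and it passes to the boundary. Let $U=\Gamma\backslash D$ be a connected component of a Shimura variety of neat level. Its Baily--Borel compactification $X=\Gamma\backslash D^*$ is a normal projective variety. Here $D^*$ is the union of $D$ and its rational boundary components $F$. The images $S_F$ of the components, grouped by dimension, stratify $X$ as a topological pseudomanifold. Write $F'\le F$ if $F'$ lies in the closure of $F$. The group $\Gamma$ has finitely many orbits on such pairs.

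Let $P_F$ be the parabolic subgroup attached to $F$, and $W_F$ its unipotent radical. Put $\Gamma_F=\Gamma\cap P_F(\Q)$, and let $Z_F\subset\Gamma_F$ be the subgroup that fixes $F$ pointwise. We use the following facts.
\begin{itemize}
\item $\Gamma_F/Z_F$ acts freely on $F$ with quotient $S_F$. A point of $F$ has a basis of $Z_F$-stable neighborhoods $\Omega$ in $D^*$ such that $Z_F\backslash\Omega$ is open in $X$ and $\Omega$ meets each component $\geq F$ in a contractible set.
\item There is a normal $\Q$-subgroup $Q_F\subset P_F$ containing $W_F$, called $P_1$ in \cite{Pi}. The quotient $G_F=Q_F/W_F$ is the group of a Shimura datum with component $F$, and $Z_F$ centralizes $G_F$. We put $Q_D=G$. If $F'\le F$, then $Q_{F'}\subset Q_F$ and $W_F\subset P_{F'}$, and $G_{F'}$ is also the group of $F'$ regarded as a boundary component of $F$.
\item The weight cocharacter of $G_F$ is central in $P_F/W_F$. Its lifts $w_F:\mathbb G_m\to Q_F$ are conjugate under $W_F(\Q)$. We normalize it so that $w_F(t)$ acts by $t^{-r}$ in weight $r$. Then it acts on $\Lie W_F$ with eigenvalues among $t,t^2$.
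\end{itemize}

Call a finite-dimensional representation $\rho$ of $\Gamma_FQ_F(\Q)$ over $\Q$ \emph{admissible} if it is trivial on $Z_FW_F(\Q)$ and algebraic on $Q_F(\Q)$. It defines a direct sum of polarizable variations of Hodge structure on $S_F$, with weights given by $w_F$.

\begin{thm}[Looijenga--Rapoport \cite{LR}, Burgos--Wildeshaus {\cite[Section 2]{BW}}]\label{thm:BW}
Let $V$ be the variation on $U$ attached to an algebraic representation $\rho$ of $G$. Along $S_F$, the stalk of $R^q\theta_{0*}V$ is
\[H^q(Z_F,\rho)=H^q(Z_FW_F(\Q),\rho).\]
The natural action of $\Gamma_FQ_F(\Q)$ on this group is admissible. With Saito's Hodge structure, $(R^q\theta_{0*}V)|_{S_F}$ is the variation attached to this representation.
\end{thm}

The equality of the two groups follows from the Hochschild--Serre sequence. Indeed, by van Est and Nomizu, the cohomology of $W_F(\Q)$ and of a lattice in it is the cohomology of $\Lie W_F$.

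\subsection{Local Hecke operators as dilations}
We repeatedly use the following observation. Let $\nu(a,b)\in W_F$ be a polynomial map over $\Q$ with $\nu(1,b)=1$. Then there is an $M$ such that
\begin{equation}\label{eq:poly}
\nu(a,b)\in\Gamma\quad\text{for all integers $a,b$ with }a\equiv1\bmod M.
\end{equation}
Indeed, $\log\nu$ is divisible by $a-1$, and $\Gamma$ contains the exponential of a lattice in $\Lie W_F$.

Choose a lift $w_F$ for one $F$ in each $\Gamma$-orbit of proper boundary components, and transport it to the others by elements of $\Gamma$.

\begin{lemma}\label{lem:M}
There is an $M$ such that, for all positive $a,b\equiv1\bmod M$:
\begin{enumerate}
\item $w_F(a)\Gamma_Fw_F(a)^{-1}\subset\Gamma_F$;
\item the commutator of $w_F(a)$ and $w_{F'}(b)$ lies in $\Gamma$, for $F'<F$ in a fixed set of representatives of the pairs.
\end{enumerate}
For any other lift $w'_F$ we have $w_F'(a)\in\Gamma w_F(a)$, after replacing $M$ by a multiple.
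\end{lemma}
\begin{proof}
For $\gamma\in\Gamma_F$, the element $w_F(a)\gamma w_F(a)^{-1}\gamma^{-1}$ lies in $W_F$, is polynomial in $a$, and is trivial for $a=1$. Apply \eqref{eq:poly} to finitely many generators of $\Gamma_F$ to get (1).

Two lifts are conjugate under $W_F(\Q)$, so $w_F(a)=\nu(a)w_F'(a)$ with $\nu$ polynomial and $\nu(1)=1$. This gives the last assertion.

For (2), take $w_F'$ in a Levi subgroup of $P_F$ containing the image of $w_{F'}$. It commutes with $w_{F'}$, so the commutator equals
\[\nu(a)\,w_{F'}(b)\,\nu(a)^{-1}w_{F'}(b)^{-1}.\]
This is polynomial in $b$ as well, because $W_F\subset P_{F'}$ and $w_{F'}(b)$ acts on $\Lie P_{F'}$ with eigenvalues among $1,b,b^2$. Apply \eqref{eq:poly} again.
\end{proof}

Let $A$ be generated by finitely many primes $\equiv1\bmod M$. For $a\in A$ put $g=w_F(a)$ and $\Gamma'=\Gamma\cap g^{-1}\Gamma g$. The maps $x\mapsto x$ and $x\mapsto gx$ induce finite stratified morphisms $p_1,p_2:\Gamma'\backslash D^*\to X$. By Lemma~\ref{lem:M}(1) we have $\Gamma'_F=\Gamma_F$. So $p_1$ restricts, on a Zariski open set, to a neighborhood of $S_F$. Since $g$ fixes $F$ pointwise, $p_2$ is a dilation along $S_F$. Taking all $S_F\subset S_m$ together we obtain $\varphi_m(a)$.

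\begin{thm}\label{thm:BBpure}
The $\varphi_m(a)$ form a pure system of dilations.
\end{thm}
\begin{proof}
\emph{Step 1: the relations.} Consider a chain $F_1>\dots>F_r$ of components over the strata indexed by $I$. Choose $x_r\in F_r$, then $x_{r-1}\in F_{r-1}$ close to $x_r$, and so on. A variety of the system $X_I$ has a corresponding point over $x_1$, and near that point it is analytically isomorphic to $X$. In a cofinal subsystem, every connected component of the variety, and of each of its strata, has such a point in its closure, since the other components can be removed. All these components are irreducible. So an identity between maps of the $X_I$, or between maps of local systems on their strata, can be checked near such points. There the dilations are induced by the maps $x\mapsto w_{F_s}(a)x$. Hence the $\varphi_m$ are actions of $A$, and they commute by Lemma~\ref{lem:M}(2).

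\emph{Step 2: the classes $\cL_m$.} Let $(\rho_F)$ be a $\Gamma$-equivariant family of admissible representations, indexed by the components over $S_m$. Let $V$ be the associated variation on $S_m$. Fix $F'$ over $S_n$, with $n\geq m$, and form $\Gamma',p_1,p_2$ from $g=w_{F'}(a)$. If $F\ge F'$, then $g\in Q_F(\Q)$. So $\rho_F(g)^{-1}$ is an isomorphism of variations $p_2^*V\to p_1^*V$ on the stratum $\Gamma'_F\backslash F$.

Suppose that also $\gamma F\ge F'$ for some $\gamma\in\Gamma'$, and put $\delta=g\gamma g^{-1}\in\Gamma$. The isomorphism defined from $\gamma F$, transported to $F$, is
\[\rho_F(\gamma^{-1}g\gamma)^{-1}\rho_F(\gamma^{-1}\delta)=\rho_F(g)^{-1}.\]
So we have a well-defined isomorphism $\varphi_n(a)^*V\to V$. The required relations hold by Step 1, because $\rho_F$ is a representation. For $F'=F$ the isomorphism is $\rho_F(w_F(a))^{-1}$, which is $a^w$ in weight $w$. Let $\cL_m$ be the class of these homogeneous equivariant variations. A morphism between two of them commutes with the monodromy, and with the Mumford--Tate group at every point. So it commutes with $G_F$, which is generated by these Mumford--Tate groups by the definition of $Q_F$. Hence $\cL_m$ is closed under kernels and cokernels, and the rest of Definition~\ref{def:pure}(1) is clear.

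\emph{Step 3: direct images.} Let $V\in\cL_l$ be given by $(\rho_F)$, and let $F'$ lie over $S_m$ with $m>l$. The local branches of $S_l$ at a point of $S_{F'}$ correspond to the $Z_{F'}$-orbits of components $F>F'$ over $S_l$. The branch $F$ contributes to the stalk of $R^q\theta_{l*}V$ the summand
\begin{equation}\label{eq:branch}
H^q\big((Z_{F'}\cap\Gamma_F)/Z_F,\rho_F\big)=H^q(\Pi_F,\rho_F).
\end{equation}
Here $\Pi_F$ is the image of $(Z_{F'}\cap\Gamma_F)W_{F'}(\Q)$ modulo $Z_FW_F(\Q)$, and the equality holds as in Theorem~\ref{thm:BW}. The group $Q_{F'}(\Q)$ normalizes $\Pi_F$, since $Z_{F'}$ centralizes $G_{F'}$. So the stalk is a representation $\rho'$ of $\Gamma_{F'}Q_{F'}(\Q)$, trivial on $Z_{F'}W_{F'}(\Q)$.

The stratum $S_F$ has a finite \'etale cover that is a component of a Shimura variety for $G_F$ of neat level. The Baily--Borel compactification of this cover is finite over the closure of $S_F$. Pulling back to it restricts \eqref{eq:branch} to a subgroup of finite index. This restriction is injective and $Q_{F'}(\Q)$-equivariant, and it is a morphism of mixed Hodge structures. Theorem~\ref{thm:BW} applies to its target. Hence $\rho'$ is admissible, and $\theta_m^*R^q\theta_{l*}V$ is the variation attached to it.

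It remains to compare the structure maps. Let $F''\le F'$ and $g=w_{F''}(a)$, and work at a point of $F'$ close to $F''$. The map $x\mapsto gx$ preserves each branch $F$. It conjugates the fundamental group of the branch by $g$, and the map on coefficients is $\rho_F(g)^{-1}$. So the pullback on \eqref{eq:branch} is $\rho'(g)^{-1}$, which is the structure map of Step 2. This proves Definition~\ref{def:pure}(2).
\end{proof}

\section{K\"unneth diagrams}\label{sec:kunneth}

\subsection{K\"unneth complexes}
A \emph{stratified diagram} for $X$ consists of the following data.
\begin{itemize}
\item A small category $\cC$ with an object $o$, and a functor $c\mapsto X_c$ to spaces (or pro-varieties) with $X_o=X$.
\item Open filtrations $U_{0,c}\subset\dots\subset U_{k,c}=X_c$ with strata $S_{m,c}$, extending the filtration of $X$, for which all maps of the diagram are stratified.
\item A presheaf $\cR$ of commutative $\Q$-algebras on $\cC$ with $\cR_o=\Q$.
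\end{itemize}
A \emph{sheaf} on $X_\bullet$ is a family $F_c\in\cA(X_c)$ with maps $f^*F_c\to F_{c'}$ for $f:c'\to c$, compatible with composition. It is \emph{cartesian} if these maps are isomorphisms. We regard $\cR$ as a sheaf of algebras with constant values. Sheaves and $\cR$-modules form Grothendieck categories, and the same definitions apply to $S_{m,\bullet}$ and $U_{m,\bullet}$.

Evaluation at $c$ has a right adjoint, which sends $G$ to the sheaf $c'\mapsto\prod_{f:c\to c'}f_*G$. Every injective sheaf is a summand of a product of such sheaves with $G$ injective. Injective $\cR$-modules are injective sheaves, because $-\otimes_\Q\cR$ is exact. Two consequences follow. First, $Ri_{m*}$ and $R\theta_{m*}$ are computed objectwise. Second, there is a spectral sequence
\begin{equation}\label{eq:ss}
\textstyle\lim^p_{c}H^q(S_{m,c};F_c)\ \Longrightarrow\ H^{p+q}(S_{m,\bullet};F).
\end{equation}

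\begin{mydef}[K\"unneth diagram]\label{def:kd}
A \emph{K\"unneth diagram} is a stratified diagram together with classes $\cL_m$, $0\le m\le k$, of cartesian sheaves on $S_{m,\bullet}$ whose values are local systems of finite rank, such that:
\begin{enumerate}
\item[(K1)] $\cL_m$ contains $\Q$ and is closed under finite sums, tensor products, duals, kernels and cokernels. If $V\in\cL_m$ and $V_o=0$, then $V=0$.
\item[(K2)] For $V\in\cL_l$ and $l<m$, each $\theta_m^*R^q\theta_{l*}(V\otimes\cR)$ is isomorphic to $W\otimes\cR$ for some $W\in\cL_m$.
\item[(K3)] For $V\in\cL_m$ we have $H^0(S_{m,\bullet};V\otimes\cR)=H^0(S_{m,\bullet};V)$, and $H^q(S_{m,\bullet};V\otimes\cR)=0$ for $q>0$.
\end{enumerate}
A \emph{K\"unneth complex} is an object $K$ of the bounded derived category of $\cR$-modules such that every $\theta_m^*\cH^r(K)$ has the form $V\otimes\cR$ with $V\in\cL_m$. Its \emph{underlying complex} is $K_o$. We use the same terms on unions of strata.
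\end{mydef}

In the Hodge setting $K_o$ lies in $D^b\MHM(X)$, by Section~\ref{sec:notation}.

\begin{prop}\label{prop:basic}
K\"unneth complexes have the following properties.
\begin{enumerate}
\item A K\"unneth complex on $S_m$ is the direct sum of its shifted cohomology sheaves. For two of them, $\Hom(F,G)=\prod_r\Hom(\cH^rF,\cH^rG)$.
\item K\"unneth complexes are stable under cones, restriction, extension by zero, $\otimes^L_{\cR}$ and $Ri_{m*}$.
\item These operations commute with $K\mapsto K_o$. A map between cohomology sheaves of K\"unneth complexes is an isomorphism if it is one at $o$.
\end{enumerate}
\end{prop}
\begin{proof}
Objects of $\cL_m$ are dualizable, so
\[\Ext^q_{\cR}(V\otimes\cR,W\otimes\cR)=H^q(S_{m,\bullet};V^\vee\otimes W\otimes\cR).\]
By (K3) this is $\Hom(V,W)$ for $q=0$ and zero for $q>0$. This gives (1). With (K1) it shows that the modules $V\otimes\cR$ are closed under kernels, cokernels and extensions, which gives stability under cones and the last claim of (3). They are flat and closed under tensor products, which gives stability under $\otimes^L_\cR$.

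By (K2) the complexes $R\theta_{l*}(V\otimes\cR)$ are K\"unneth complexes, their boundedness being detected at $o$. We claim that those with $l\le m$ generate the K\"unneth complexes on $U_m$ under shifts and cones. For $m=0$ this is (1). If it holds for $m-1$, then $Ri_{m*}$ preserves K\"unneth complexes, since it sends generators to generators. For a K\"unneth complex $F$ on $U_m$, the cone of $F\to Ri_{m*}i_m^*F$ is then a K\"unneth complex supported on $S_m$. By (1) the claim follows for $m$. Finally, all the operations are computed objectwise.
\end{proof}

\subsection{The diagram of a system of trivializations}
Take a compatible system of trivializations as in \cite[Section 3]{AEF}, where the strata are assumed connected, and pass to the interiors of the tubes. For $1\le i\le k$ we get a normal slice $Z^i$ with strata $Z^i_0,\dots,Z^i_i$, numbered like those of $X$, so that $Z^i_i$ is the vertex. Put $Z^\infty=X$ and $Z^\infty_m=S_m$, and let $Z^0$ be a point. The inverses of the trivializations of $X$ and of the slices are stratified open embeddings
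\[e^i_j:Z^i_j\times Z^j\to Z^i\qquad(j<i),\]
equal to the inclusion on $Z^i_j\times Z^j_j$. They satisfy
\begin{equation}\label{eq:assoc}
e^i_l(e^i_j(x,y),z)=e^i_j(x,e^j_l(y,z)).
\end{equation}
For $i=\infty$ this is the compatibility condition of \cite{AEF}. For finite $i$ it follows because $e^\infty_i$ is injective.

\begin{prop}\label{prop:triv}
A compatible system of trivializations determines a K\"unneth diagram in the topological setting.
\end{prop}
\begin{proof}
The objects of $\cC$ are the non-empty subsets $I=\{n_0>\dots>n_r\}$ of $\{0,\dots,k,\infty\}$, with one arrow $J\to I$ when $I\subset J$. Put $o=\{\infty\}$, $\cR=\Q$ and
\[X_I=Z^{n_0}_{n_1}\times\dots\times Z^{n_{r-1}}_{n_r}\times Z^{n_r}.\]
Deleting $n_0$ acts by dropping the first factor. Deleting another index acts by applying $e$ to two adjacent factors. This is a functor by \eqref{eq:assoc}. Let $\cL_m$ consist of the constant sheaves of finite rank, so that (K1) holds.

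The stratum $S_{m,I}$ is empty if $\min I<m$. If $\min I>m$, then $S_{m,I\cup\{m\}}\to S_{m,I}$ is a homeomorphism. Moreover $S_{m,\{m\}}$ is a point. So every cartesian sheaf on $S_{m,\bullet}$ is constant. The maps of the diagram are composed of open embeddings and projections along manifolds, and $R\theta_{l*}$ commutes with pullback along these. Thus $\theta_m^*R^q\theta_{l*}\Q$ is cartesian, which gives (K2).

The higher limits of $I\mapsto H^q(S_{m,I};\Q)$ are computed by the alternating \v Cech complex. In it the terms $I$ and $I\cup\{m\}$ cancel for every non-empty $I$ not containing $m$. Only the term $\{m\}$ remains. So \eqref{eq:ss} gives (K3).
\end{proof}

For this diagram, the values of a K\"unneth complex on $X$ and on the slices, with their structure maps, form a K\"unneth complex in the sense of \cite{AEF}.

\subsection{The diagram of a system of dilations}
Sheaves equivariant under the dilations would not satisfy (K3), because the monoid $A$ has cohomology. The algebra $\cR$ is there to remove it.

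\begin{thm}\label{thm:dil}
A pure system of dilations determines a K\"unneth diagram in the Hodge setting.
\end{thm}
\begin{proof}
\emph{Step 1: the diagram.} Let $\cP$ be the category with objects $o,u,v$, one arrow $u\to o$, and $\Hom(u,v)=\Hom(v,v)=A$. There are no other arrows except identities, and composition is multiplication. Put $\cC=\cP^k$, with base object $(o,\dots,o)$. For $c\in\cC$ let $I(c)=\{n:c_n\ne o\}$ and $X_c=X_{I(c)}$. In the $n$-th variable, $u\to o$ acts by the natural map, and an arrow $a\in A$ acts by $\varphi_n(a)$.

Let $R$ be the algebra of polynomial functions on $A\cong\mathbb N^s$. Define a presheaf on $\cP$ with values $\Q,\Q,R$ at $o,u,v$. An arrow $a:v\to v$ acts by the translation $t_a$, and $a:u\to v$ acts by evaluation at $a$. Let $\cR$ be the external tensor product of $k$ copies of this presheaf.

An equivariant variation defines a cartesian sheaf on $S_{m,\bullet}$. So Definition~\ref{def:pure} supplies classes $\cL_m$ satisfying (K1). It also gives (K2), since $R\theta_{l*}$ commutes with direct sums. We must prove (K3).

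\emph{Step 2: for $V\in\cL_m$ and $n\in I$, the map $\varphi_n(a)$ acts trivially on $H^0(S_{m,I};V)$.} We use induction on $|I|$. Let $i=\min I$. If $m>i$, the stratum is empty.

Suppose $m=i$. A morphism $\Q\to V$ lands in the summand of weight $0$, where $\varphi_i(a)$ is the identity. The other dilations act trivially by induction, since $S_{i,I}=S_{i,I\setminus\{i\}}$.

Suppose $m<i$. Consider the equivariant restriction map
\[H^0(S_{m,I};V)=H^0(X_I;\theta_{m*}V)\to H^0(S_{i,I};\theta_i^*\theta_{m*}V).\]
A section in its kernel has Zariski closed support disjoint from the $i$-th stratum, so it vanishes on a smaller neighborhood. Hence the map is injective. As $\theta_i^*\theta_{m*}V\in\cL_i$, the previous case applies.

\emph{Step 3: limits over $\cP$.} For a presheaf $M$ of vector spaces on $\cP$ there is a distinguished triangle
\begin{equation}\label{eq:lim}
\Rlim M\to M(o)\oplus R\Gamma(A;M(v))\to M(u)\xrightarrow{[1]}.
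\end{equation}
Here $R\Gamma(A;-)$ is the Koszul complex of the operators $a-1$, for the generators $a$ of $A$. To see this, let $P_x=\Q[\Hom(-,x)]$, a projective presheaf. Evaluating at the three objects shows that
\[0\to P_u\to P_o\oplus(P_v\otimes_{\Q[A]}\Q)\to\Q\to0\]
is exact. The values of $P_v$ are free over $\Q[A]$, so its Koszul complex is a projective resolution of $P_v\otimes_{\Q[A]}\Q$. Now apply $R\Hom(-,M)$.

Let $\chi^w$ be the character $a\mapsto a^w$. For $w\ne0$ and $a>1$ the operator $a^wt_a-1$ is invertible on $R$, because $t_a$ is locally unipotent. The difference operator on polynomials in one variable is surjective, and its kernel consists of the constants. Therefore
\begin{equation}\label{eq:koszul}
R\Gamma(A;R)=\Q,\qquad R\Gamma(A;\chi^w\otimes R)=0\quad(w\ne0).
\end{equation}

\emph{Step 4: proof of \textup{(K3)}.} We may assume that $V$ is pure of weight $w$. Put $M^q(c)=H^q(S_{m,I(c)};V)\otimes\cR_c$. We compute $\Rlim M^q$ one variable at a time.

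Suppose $w\ne0$, so that $m\ge1$. Begin with the $m$-th variable. The map $M^q(o)\to M^q(u)$ is an isomorphism, and $M^q(v)=M^q(u)\otimes\chi^w\otimes R$. By \eqref{eq:lim} and \eqref{eq:koszul}, $\Rlim M^q=0$ for all $q$. By \eqref{eq:ss}, $V\otimes\cR$ has no cohomology. Its subsheaf $V$ then has no sections.

Suppose $w=0$. Then $M^q=0$ for $q>0$, by \eqref{eq:purity}. By Step 2, in each variable $M^0(v)=M^0(u)\otimes R$, with $A$ acting only on $R$. So $R\Gamma(A;M^0(v))\to M^0(u)$ is an isomorphism, and by \eqref{eq:lim} the derived limit in that variable is evaluation at $o$. Hence the cohomology of $V\otimes\cR$ is $H^0(S_m;V)$, in degree $0$. By Step 2 every element of this group extends to a section of $V$ on $S_{m,\bullet}$.
\end{proof}

\section{The K\"unneth intersection space complex}

Fix a K\"unneth diagram, in either setting.

\begin{mydef}
A \emph{K\"unneth intersection space complex} of perversity $\pp$ is a K\"unneth complex $K$ with an isomorphism $K|_U\cong\cR$, such that $K_o$ satisfies \eqref{eq:ax}.
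\end{mydef}

By Proposition~\ref{prop:basic}(3), $K$ then satisfies \eqref{eq:ax} on the whole diagram.

\begin{prop}[Existence and uniqueness]\label{prop:eu}
For every perversity $\pp$ there is a K\"unneth intersection space complex $K_{\pp}$. Any two are related by an isomorphism that is the identity of $\cR$ on $U$.
\end{prop}
\begin{proof}
Start with $\cR$ on $U$. Suppose that $K$ has been constructed on $U_{m-1}$. Put $N=N_m(K)$ and $q=\qq(c_m)$. By Proposition~\ref{prop:basic}, $N$ is a K\"unneth complex on $S_m$, and $\tau_{\le q}N\to N$ has exactly one retraction $\lambda$. Define $\widetilde K$ on $U_m$ by the triangle
\begin{equation}\label{eq:triangle}
\widetilde K\to Ri_{m*}K\to j_{m*}\tau_{\le q}N\xrightarrow{[1]},
\end{equation}
in which the second map is adjoint to $\lambda$. It is a K\"unneth complex extending $K$, and it satisfies \eqref{eq:ax} along $S_m$.

Let $K'$ be any K\"unneth extension of $K$ satisfying \eqref{eq:ax}. The cone of $K'\to Ri_{m*}K$ has the form $j_{m*}C$. By \eqref{eq:ax}, the composite $\tau_{\le q}N\to N\to C$ is an isomorphism. Under it $N\to C$ becomes a retraction, so it equals $\lambda$. Hence $K'$ also fits into \eqref{eq:triangle}, and $K'\cong\widetilde K$ over $Ri_{m*}K$. Both assertions follow by induction on $m$.
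\end{proof}

We put $\IS_{\pp}(X)=(K_{\pp})_o$. Verdier duality is not defined on the diagram, so we obtain duality from a pairing. The next lemma constructs both the pairing and the product.

\begin{lemma}\label{lem:extend}
Let $F,G$ be K\"unneth complexes on $U_m$. Suppose that $j_m^*F$ has cohomology in degrees $\ge r$, and that $C=\cone(j_m^*G\to N_m(G))$ has cohomology in degrees $\le s$. Then $\Hom(F,G)\to\Hom(i_m^*F,i_m^*G)$ is surjective if $r>s$, and bijective if $r>s+1$.
\end{lemma}
\begin{proof}
The triangle $G\to Ri_{m*}i_m^*G\to j_{m*}C$ gives the exact sequence
\[\Hom(j_m^*F,C[-1])\to\Hom(F,G)\to\Hom(i_m^*F,i_m^*G)\to\Hom(j_m^*F,C).\]
Apply Proposition~\ref{prop:basic}(1) to the outer terms.
\end{proof}

\begin{prop}[Products]\label{prop:products}
The multiplication of $\cR$ on $U$ extends to morphisms
\[K_{\pp}\otimes^L_\cR K_{\qq}\to\theta_{0!}\cR,\qquad K_{\pp}\otimes^L_\cR K_{\pp}\to K_{\pp}.\]
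The second extension is unique, and it is associative and commutative.
\end{prop}
\begin{proof}
We extend over one stratum at a time by Lemma~\ref{lem:extend}. Write $c=c_m$, $p=\pp(c)$ and $q=\qq(c)$.

For the first morphism take $r=(q+1)+(p+1)=c$. The stalks of $C_o$ are the compactly supported cohomology of the regular part of a link, a manifold of dimension $c-1$. So we may take $s=c-1$.

For the second, $C=\tau_{\le q}N_m(K_{\pp})$, so $s=q$. For the tensor square and the tensor cube we may take $r=2q+2>s+1$. So morphisms from either of them to $K_{\pp}$ correspond bijectively to their restrictions to $U$, where associativity and commutativity hold.
\end{proof}

\begin{thm}\label{thm:duality}
Let $X$ be oriented. Every morphism $\IS_{\pp}(X)\otimes\IS_{\qq}(X)\to\theta_{0!}\Q$ that extends the multiplication on $U$ induces an isomorphism
\[\IS_{\pp}(X)\xrightarrow{\ \cong\ }\VD\IS_{\qq}(X)[-d].\]
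In the Hodge setting the target is twisted by $(-d/2)$.
\end{thm}
\begin{proof}
Let $\omega$ denote the dualizing complex. The orientation gives a map $\theta_{0!}\Q\cong\theta_{0!}\omega_U[-d]\to\omega_X[-d]$, with the stated twist in the Hodge setting. By adjunction we get the morphism, and it is an isomorphism on $U$. Whether it is an isomorphism on $X$ can be checked on the underlying complexes of sheaves.

The target is an intersection space complex of perversity $\pp$. This is \cite[Theorem 10.1]{AF}, and we recall the reason. Write $c=c_m$ and $q=\qq(c)$. By the triangle $j_m^!K\to j_m^*K\to N_m(K)$, condition \eqref{eq:ax} says three things: $j_m^*K$ lies in degrees $\ge q+1$, $j_m^!K$ lies in degrees $\le q+1$, and the map between them is zero in degree $q+1$. The functor $\VD(-)[-d]$ exchanges $j_m^*$ with $j_m^!$, and degree $r$ with degree $c-r$. Finally $c-(q+1)=\pp(c)+1$.

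Consider a morphism between intersection space complexes of the same perversity that is an isomorphism on $U_{m-1}$. It is an isomorphism on $N_m$, and by \eqref{eq:ax} also on $S_m$. Induction on $m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (1), (2) and (4) follow from Propositions~\ref{prop:eu} and~\ref{prop:products} and Theorem~\ref{thm:duality}. Statements (5) and (6) follow from Proposition~\ref{prop:triv} and Theorem~\ref{thm:dil}.

For (3), let $\bar n$ be the upper middle perversity and $K=K_{\bar m}$. The conditions \eqref{eq:ax} for $\bar m$ and $\bar n$ differ only in degree $r$ along strata $S_l$ of codimension $2r+1$. There $\cH^r(K|_{S_l})=0$. So $K$ satisfies the conditions for $\bar n$ exactly when $\cH^r(N_l(K))=0$ for all these strata, which is the stated condition on links. If $K_o$ is self-dual, it satisfies the conditions for $\bar n$, by (2). Conversely, if $K$ satisfies them, we may take $K_{\bar n}=K$. Average the pairing of Proposition~\ref{prop:products} with its transpose. The result is symmetric and still extends the multiplication, so it is perfect by Theorem~\ref{thm:duality}.
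\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
All strata have even codimension. By Theorems~\ref{thm:BBpure} and~\ref{thm:main}, it remains to show that the isomorphism class of $\IS_{\pp}(X)$, with its product, does not depend on $A$ or on the lifts $w_F$.

Let $A\subset A'$ be two monoids allowed for the same lifts, with algebras $\cR$ and $\cR'$. Restrict a K\"unneth complex from the diagram of $A'$ to that of $A$, and apply $-\otimes^L_{\cR'}\cR$ along the restriction of polynomial functions. This tensor functor commutes with restriction to strata, sends $V\otimes\cR'$ to $V\otimes\cR$, and does not change the value at $o$. So it preserves K\"unneth intersection space complexes and their products. By Proposition~\ref{prop:eu}, $A$ and $A'$ give the same result.

Now take two choices of lifts, with monoids $A_1$ and $A_2$. By Lemma~\ref{lem:M} and Dirichlet's theorem, there is a prime $a$ allowed for both choices and defining the same dilations, with the same structure maps on $\cL_m$. The inclusions $A_1\subset\langle A_1,a\rangle\supset\langle a\rangle\subset\langle A_2,a\rangle\supset A_2$ connect the two results.
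\end{proof}

We close with the three examples announced in the introduction.

\begin{ex}[Trivial link bundles do not suffice]\label{ex:euler}
Let $B=S^2\times S^2$ and $B'=S^2\times\{\mathrm{pt}\}$. Collapse the complement of a small ball in $B\setminus B'$ to get a map $B\to S^4$ of degree one. Let $\xi$ be the pullback of the tangent bundle of $S^4$. Its Euler class is not zero, and it is trivial near $B'$ and on $B\setminus B'$. Let $X$ be the sphere bundle of $\xi\oplus\R$, which contains $B$ with normal bundle $\xi$. Stratify it by $X\supset B\supset B'$. Both link bundles are trivial.

Suppose that $K$ is an intersection space complex of middle perversity, so $\qq(4)=1$ and $\qq(6)=2$. Along $B\setminus B'$ its only cohomology sheaf is in degree $3$ and maps isomorphically to $R^3\theta_{0*}\Q$. There the cone of $K\to R\theta_{0*}\Q$ is $\Q$. The link of $B'$ is $S^5$, with singular set an unknotted circle. We get an exact sequence
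\[H^{r-1}(S^1)\to H^r(S^5;K)\to H^r(S^5\setminus S^1)\to H^r(S^1),\]
whose middle map is an isomorphism for $r\ge3$. By \eqref{eq:ax}, the composite $K|_B\to(R\theta_{0*}\Q)|_B\to\Q_B[-3]$ is therefore an isomorphism on all of $B$. This splits the triangle $\Q_B\to(R\theta_{0*}\Q)|_B\to\Q_B[-3]$, whose connecting map is the Euler class of $\xi$. That is a contradiction.

So $X$ has no intersection space complex of middle perversity. In particular, the existence statement for trivial link fibrations in Section 2.4 of the arXiv version of \cite{AF} needs a compatibility hypothesis.
\end{ex}

\begin{ex}[The Witt condition does not give self-duality]\label{ex:witt}
Let $L$ be a $2$-sphere with two points identified, and let $X$ be its suspension. The singular strata are an open arc and the two suspension points, with evident compatible trivializations. Since $IH^1(L)=H^1(S^2)=0$, the space $X$ is Witt. An intersection space complex $K$ has stalk $\Q^2[-1]$ at the singular point of $L$, and the regular part of $L$ is a cylinder. So $H^*(L;K)$ has Euler characteristic $-2$ and lies in degrees $0,1,2$. Hence $H^1(L;K)\ne0$. By the proof of Theorem~\ref{thm:main}(3), $K$ cannot satisfy \eqref{eq:ax} for both middle perversities, so it is not self-dual.
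\end{ex}

\begin{ex}[Topological trivializations do not give a Hodge lift]\label{ex:hodge}
Let $\xi$ be a line bundle of degree $0$ and infinite order on an elliptic curve $E$. Let $X=\mathbb P(\xi\oplus\mathcal O)$, with the zero section $E$ as the only singular stratum. The link bundle is topologically trivial. Suppose that $K\in D^b\MHM(X)$ lifts an intersection space complex. After a Tate twist, $K|_U=\Q$. By \eqref{eq:ax}, $K|_E$ splits the triangle $\Q_E\to N_1(K)\to\Q_E(-1)[-1]$. The class of this triangle in $\Ext^2(\Q_E(-1),\Q_E)=\operatorname{Pic}(E)\otimes\Q$ is the Chern class of $\xi$, up to sign, and this is not zero. So no lift exists.
\end{ex}

\end{document}
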